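\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Rb}{R_{\mathrm{BMD}}}
\allowdisplaybreaks

\begin{document}
\title{Bit-Metric Decoding Achieves the Capacity\\ and the Random Coding Exponent of the Gaussian Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider bit-interleaved coded modulation over the Gaussian channel: the transmitter uses a shaped subset of a binary linear code, and the receiver decodes the whole code from one soft value per bit. Such a receiver ignores the dependence among the bits of a symbol, which in general costs rate. We prove that this cost can be removed at every signal-to-noise ratio. An explicit labeling and input distribution, with $O(\log^2(1/\epsilon))$ bits per symbol, come within $\epsilon$ of capacity, and the same construction comes within $\epsilon$ of Shannon's random coding exponent at any given rate. Conversely, the bit-metric rate stays bounded away from capacity, uniformly over all constellations and label lengths, if the bits are independent, if one bit carries the sign, or if the channel fades and only the receiver knows the gain.
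\end{abstract}

\section{Introduction}

Bit-interleaved coded modulation (BICM) \cite{Zehavi,CTB} is the standard way of using a binary code on a channel with a large input alphabet. The coded bits are grouped into labels, and each label selects a signal point. The receiver computes one soft value per bit and passes these values to an ordinary binary decoder. This procedure, called bit-metric decoding (BMD), needs neither successive decoding of the bit levels nor iterations between the decoder and the demapper, and it separates the design of the code from that of the modulation.

The simplicity has a price. Given the channel output, the bits of a label are in general dependent, and the decoder acts as though they were not. The resulting rate is therefore below the mutual information of the constellation. Since the designer is free to choose the constellation, the labeling and the input distribution, it is natural to ask how much of this loss is unavoidable on the additive white Gaussian noise (AWGN) channel.

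A long line of work has narrowed the gap. In \cite{CTB} and \cite{WFH}, the loss was found numerically to be small for Gray labeling. In \cite{MGCW}, BMD was analyzed as mismatched decoding, and its error exponent was shown not to exceed that of coded modulation. Shaping of independent bits was studied in \cite{GM}. The works \cite{AA11,AA13} determine which systems are first-order optimal as the signal-to-noise ratio (SNR) tends to zero, namely the zero-mean linear projections of a hypercube. B\"ocherer \cite{Boch} allowed dependent bits and derived the rate used in probabilistic amplitude shaping (PAS) \cite{BSS15,BSS19}. For Gray-labeled 32-ary amplitude shift keying (ASK) at 3.8 bits per channel use, he reports a gap to the capacity of the constellation of 0.008\,dB with dependent bits, against 0.46\,dB with independent ones. The gaps that remain are small but positive. As far as we know, it has remained open whether the gap to the AWGN capacity can be closed at any fixed positive SNR.

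Our starting point is a paper of Merhav and B\"ocherer \cite{MB}. They transmit a constant composition subcode of a linear code and decode over the full code. They show that this \emph{codebook mismatch} costs nothing in the random coding exponent, provided that the symbol metric carries a suitable weight for each input symbol. Their metric is a general function of the label, so it is not available to a bit-metric decoder. We use their mechanism in the opposite direction: we prescribe a weight that factorizes over the bits, and then choose the transmitted subcode so that this weight is the optimal one. We address two questions.
\begin{enumerate}
\item Can BMD of a single binary linear code attain the AWGN capacity and, beyond that, the best error exponent at high rates?
\item If so, which features of conventional BICM must be given up?
\end{enumerate}
The answer to the first question is yes, at every SNR. As for the second, both the independence of the bits and the sign bit of the usual labelings must be given up, and the scheme must be matched to the channel gain.

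Several ingredients are classical. The identity behind our input distribution is the Hubbard--Stratonovich transformation \cite{Hubbard}. Sums of binary signals were used with successive decoding in \cite{DRU}. Discrete Gaussian inputs are known to approach capacity \cite{LB}, and their representation by independent bits comes from Jacobi's triple product (cf.\ \cite{Kemp}). Finally, the BMD rate has the form of Marton's sum rate \cite{Marton} for receivers that all see the same output. With Gaussian layers in place of bits, the absence of a loss is a form of Costa's theorem \cite{Costa}.

Section \ref{notation} fixes the notation and Section \ref{ps} describes the model. Section \ref{results} states and discusses the two theorems, which are proved in Sections \ref{proof1} and \ref{proof2}.

\section{Notation}
\label{notation}

Capital letters denote random variables, and bold letters denote sequences of $n$ symbols. Logarithms are natural. Entropy, mutual information and relative entropy are written $H$, $I$ and $D(\cdot\|\cdot)$. The Euclidean norm is $|\cdot|$, and $\varphi_u$ is the density of $N(0,u)$. A \emph{label} is a vector $b=(b_1,\ldots,b_m)\in\{0,1\}^m$. A function of $b$ is \emph{additive} if it is a sum of functions of the individual bits, and a distribution of $b$ is a \emph{product} if it makes the bits independent.

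\section{Problem Setting}
\label{ps}

The channel is $Y=X+Z$, where $X\in\R^d$ and $Z\sim N(0,I_d)$. Real constellations correspond to $d=1$ and complex ones to $d=2$. The energy per symbol is limited to $dS$, where $S>0$ is the SNR, so that the capacity is $C=\frac d2\log(1+S)$.

A \emph{scheme} consists of a label length $m$, a map $x:\{0,1\}^m\to\R^d$, and a distribution $P$ of the label $B$, such that $X=x(B)$ satisfies $\E|X|^2\le dS$. Its \emph{BMD rate} \cite{Boch} is
\begin{equation}
\label{rbmd}
\Rb=H(B)-\sum_{i=1}^mH(B_i|Y)=I(X;Y)-L,
\end{equation}
where
\begin{equation}
L=\sum_{i=1}^mH(B_i|Y)-H(B|Y)=\E\,D\Big(P_{B|Y}\Big\|\prod_iP_{B_i|Y}\Big)\ge0 .
\end{equation}
We call the scheme \emph{lossless} if $L=0$. For independent bits, (\ref{rbmd}) is the classical BICM capacity $\sum_iI(B_i;Y)$ of \cite{CTB}.

A \emph{bit metric} is a function $U(b|y)=\prod_iU_i(b_i|y)$, where each $U_i(\cdot|y)$ is a distribution on $\{0,1\}$. Coding is done as in \cite{MB}. The code is a coset of a binary linear code of length $nm$, whose words are read as sequences of $n$ labels. The transmitter uses only a subset of the coset, consisting of words of composition close to $P$ and of energy at most $ndS$. The receiver maximizes
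\[
U(\bb|\by)=\prod_{t=1}^nU(\bb_t|\by_t)
\]
over the \emph{entire} coset, and ties count as errors. Thus it is a standard binary decoder whose inputs are the soft values $\log[U_i(1|y)/U_i(0|y)]$. Define
\begin{equation}
\label{e0}
E_0(\rho)=\rho H(P)-\sum_bP(b)\log\E\big\{U(b|Y)^{-\rho}\,\big|\,B=b\big\}.
\end{equation}
The following is the direct half of \cite[Theorem 1, part 1]{MB}, adapted to continuous outputs. A proof is included in Appendix A.

\begin{proposition}
\label{coding}
For every scheme, bit metric, $\rho\in[0,1]$ and $0<R<H(P)$, there are codes as above with at least $e^{nR}$ transmitted words and maximal error probability at most $\exp\{-n[E_0(\rho)-\rho R]+o(n)\}$.
\end{proposition}

With $U_i=P_{B_i|Y}$ we have $E_0(0)=0$ and $E_0'(0)=\Rb$, so every rate below $\Rb$ is achievable.

Our benchmark for $d=1$ is Shannon's random coding exponent \cite{Shannon}, in the form given in \cite[Sect.\ 7.4]{Gallager}:
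\begin{align}
E_{\mathrm r}(R)&=\max_{0\le\rho\le1}\{E_{\mathrm G}(\rho)-\rho R\},\\
E_{\mathrm G}(\rho)&=\frac12\Big[(1+\rho)(1-\beta)+S+\log\Big(\beta-\frac S{1+\rho}\Big)+\rho\log\beta\Big],\label{eg}
\end{align}
where $\beta>\max\{1,S/(1+\rho)\}$ is the larger root of
\begin{equation}
\label{beta}
(\beta-1)\Big(\beta-\frac S{1+\rho}\Big)=\frac S{(1+\rho)^2}.
\end{equation}
Between the critical rate and capacity, no code and no decoder have a larger exponent than $E_{\mathrm r}(R)$ \cite{Shannon}.

\section{Main Results}
\label{results}

Our first theorem identifies the lossless schemes and shows that they suffice.

\begin{theorem}
\label{direct}
Consider the setting of Section \ref{ps}, with any $S>0$.
\begin{enumerate}
\item A scheme with $P(b)>0$ for all $b$ is lossless if and only if
\begin{equation}
\label{lossless}
x(b)=x_0+\sum_{i=1}^mb_ia_i\qquad\text{and}\qquad P(b)\propto\nu(b)\,e^{|x(b)|^2/2}
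\end{equation}
for some $x_0,a_1,\ldots,a_m\in\R^d$ and some product distribution $\nu$.
\item For every $\epsilon\in(0,\frac12)$ there is a lossless scheme with $m=O(\log^2(1/\epsilon))$ and $\Rb\ge C-\epsilon$. In particular, the supremum of $\Rb$ over all schemes equals $C$.
\item Let $d=1$ and $0<R<C$. For every $\epsilon\in(0,\frac12)$ there are a scheme with $m=O(\log^2(1/\epsilon))$ and a bit metric that achieve an error exponent of at least $E_{\mathrm r}(R)-\epsilon$ at rate $R$.
\end{enumerate}
In parts 2 and 3 the soft values are affine functions of $y$, the map $x$ can be taken one-to-one, and the implied constants depend only on $S$, $d$ and (in part 3) $R$.
\end{theorem}

The second theorem shows that three natural restrictions each rule out capacity. We say that a scheme has a \emph{sign bit} if some coordinate of $x(b)$ is nonnegative whenever $b_i=1$ and nonpositive whenever $b_i=0$, or vice versa, for some $i$. The binary reflected Gray labeling and the natural labeling of symmetric ASK have a sign bit, and so do the labelings of PAS.

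\begin{theorem}
\label{converse}
Fix $d$ and $S>0$. In each of the following suprema, $m$ and the constellation are unrestricted.
\begin{enumerate}
\item The supremum of $\Rb$ over all schemes with independent bits is strictly smaller than $C$.
\item The supremum of $\Rb$ over all schemes with a sign bit is strictly smaller than $C$.
\item Let $Y=GX+Z$, where the gain $G\ge0$ is independent of $(B,Z)$, is not almost surely constant, and satisfies $\E\log(1+G^2)<\infty$. Then the supremum of $H(B)-\sum_iH(B_i|Y,G)$ over all schemes is strictly smaller than the ergodic capacity $\frac d2\E\log(1+G^2S)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{converse} concerns the BMD rate, the usual figure of merit for BICM. It is not a converse for every individual binary code, and its proof gives no numerical value for the gaps. Theorem \ref{direct} is an existence result as far as the binary code is concerned, and makes no claim about encoding or decoding complexity. Its labels are longer than those used in practice: many labels share the same amplitude, up to the arbitrarily small perturbation that makes $x$ one-to-one.
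\end{remark}

The two subsections below illustrate Theorem \ref{direct}.

\subsection{Lossless Labelings of Ordinary ASK}

Let $P_X$ be a positive distribution on the points $x_k=x_0+ka$, $k=0,\ldots,M-1$, and put $c_k=P_X(x_k)e^{-x_k^2/2}$. Suppose that $\sum_kc_kz^k$ has only real zeros, so that it equals $c_0\prod_{i=1}^{M-1}(1+t_iz)$ with all $t_i>0$. Take
\[
m=M-1,\qquad x(b)=x_0+a\sum_ib_i,\qquad \nu(b)\propto\prod_it_i^{b_i},
\]
and define $P$ by (\ref{lossless}). Then $X\sim P_X$ and $\Rb=I(X;Y)$ exactly.

By Hutchinson's theorem \cite{Hutch}, a polynomial with positive coefficients has only real zeros if $c_k^2\ge4c_{k-1}c_{k+1}$ for all $k$. If $P_X$ is log-concave, then $c_k^2/(c_{k-1}c_{k+1})\ge e^{a^2}$. Consequently, \emph{every log-concave input on equally spaced ASK, including the uniform and the Maxwell--Boltzmann inputs, has a lossless labeling once $a^2\ge\log4$}, that is, once the spacing is at least $1.18$ noise standard deviations.

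For uniform 4-ASK, the polynomial is proportional to $(1+z)\big(1+(e^{a^2}-1)z+z^2\big)$, so $a^2\ge\log3$ is enough. The three soft values are $ay+\log t$, $ay$ and $ay-\log t$, where $t+1/t=e^{a^2}-1$.

\subsection{The Role of the Codebook Mismatch}

For a channel $W$, the optimal metric of \cite{MB} is proportional to
\[
P(b)\,W(y|x(b))^{1/(1+\rho)}/Z_\rho(x(b)),
\]
where $Z_\rho$ solves a fixed-point equation. For the real Gaussian channel, up to a factor that depends only on $y$, this has the form
\begin{equation}
\label{metric}
U(b|y)\propto\nu(b)\,e^{s\,x(b)y},\qquad s=\frac1{1+\rho},
\end{equation}
where $\nu$ collects all factors that do not involve $y$. If $x$ is additive, the exponential factorizes over the bits. The only obstacle to BMD is then the weight $\nu$, which must cancel a term in $x(b)^2$ that couples every pair of bits.

We move this term from the decoder to the encoder. The decoder uses a product weight $\nu$, under which $X$ is nearly Gaussian with some variance $v<S$. The encoder sends only those words of the linear code whose composition is $\nu$ tilted toward high energy, with variance close to $S$. The mismatch of the codebook and the mismatch of the metric then cancel.

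\section{Proof of Theorem \ref{direct}}
\label{proof1}

For part 1, note that
\[
\log P(b|y)=\big[\log P(b)-\tfrac12|x(b)|^2\big]+\langle y,x(b)\rangle+c(y).
\]
A positive distribution is a product if and only if its logarithm is additive. Since $P(b|y)$ is continuous in $y$, we have $L=0$ if and only if the right-hand side is additive in $b$ for every $y$. Setting $y=0$ shows that the bracket is then additive, and subtracting it shows that $x$ is additive. The converse implication is immediate. This is (\ref{lossless}).

For parts 2 and 3 we take $d=1$. Part 2 for general $d$ follows by using $d$ independent copies of the scheme.

\paragraph{The construction.}
Fix $v\in(0,S)$ and a positive integer $J$, and set
\[
a=J^{-1/2},\qquad N=J^2,\qquad q=e^{-a^2/v}.
\]
The label consists of $m=2N$ bits $b_j^+,b_j^-$, $j=1,\ldots,N$. Define
\begin{equation}
\label{scheme}
x(b)=a\sum_{j=1}^N(b_j^+-b_j^-),\quad
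\nu(b)\propto\prod_{j=1}^Nq^{(j-\frac12)(b_j^++b_j^-)},\quad
P(b)\propto\nu(b)\,e^{(\frac1v-\frac1S)\frac{x(b)^2}2}.
\end{equation}
The $q$-binomial theorem \cite[Theorem 3.3]{Andrews} states that
\[
\prod_{i=0}^{2N-1}(1+q^iu)=\sum_{j=0}^{2N}q^{j(j-1)/2}\binom{2N}{j}_{\!q}u^j .
\]
Substituting $u=q^{\frac12-N}z$ and multiplying by $q^{N^2/2}z^{-N}$ gives the finite triple product
\begin{equation}
\label{jacobi}
\prod_{j=1}^N(1+q^{j-\frac12}z)(1+q^{j-\frac12}z^{-1})=\binom{2N}{N}_{\!q}\sum_{k\in\mathbb Z}w_k\,q^{k^2/2}z^k,
\end{equation}
where $w_k=0$ for $|k|>N$ and
\begin{equation}
\label{wk}
w_k=\prod_{j=1}^{|k|}\frac{1-q^{N-j+1}}{1-q^{N+j}},\qquad |k|\le N.
\end{equation}
The left-hand side of (\ref{jacobi}) is proportional to the generating function of $X/a$ under $\nu$. Hence, with
\[
F(u,t)=a\sum_kw_k\,\varphi_u(ak-t),
\]
we have
\begin{equation}
\label{laws}
\nu(X=ak)=\frac{a\,w_k\,\varphi_v(ak)}{F(v,0)},\qquad P(X=ak)=\frac{a\,w_k\,\varphi_S(ak)}{F(S,0)}.
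\end{equation}
Both laws are discrete Gaussians, tapered by $w_k$. Let
\[
\sigma^2=\E_PX^2,\qquad \eta=\log\frac{\sup_tF(v,t)}{F(S,0)}.
\]
Appendix B proves the following estimates.

\begin{lemma}
\label{est}
We have $\sigma^2<S$. Moreover, $S-\sigma^2\le c_1e^{-c_2J}$ and $\eta\le c_1e^{-c_2J}$, where $c_1,c_2>0$ depend only on $S$ and $v$.
\end{lemma}

In particular, (\ref{scheme}) satisfies the energy constraint. Let $M(t)=\E_\nu e^{tX}$. From (\ref{laws}) and the identity $\varphi_v(u)e^{tu}=e^{vt^2/2}\varphi_v(u-vt)$,
\begin{align*}
\log M(t)&=\frac{vt^2}2+\log\frac{F(v,vt)}{F(v,0)},\\
D(P\|\nu)&=\Big(\frac1v-\frac1S\Big)\frac{\sigma^2}2-\frac12\log\frac Sv+\log\frac{F(v,0)}{F(S,0)}.
\end{align*}
Adding the two equations, we obtain, for every real $t$,
\begin{equation}
\label{key}
D(P\|\nu)+\log M(t)\le\frac{vt^2}2+\Big(\frac1v-\frac1S\Big)\frac{\sigma^2}2-\frac12\log\frac Sv+\eta .
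\end{equation}
For $s>0$, we use the metric
\begin{equation}
\label{U}
U(b|y)=\frac{\nu(b)\,e^{s\,x(b)y}}{M(sy)}.
\end{equation}
It is a bit metric, with soft values $\pm say-(j-\frac12)a^2/v$.

\paragraph{Capacity.}
Choose $v=S/(1+S)$ and $s=1$. Then $1/v-1/S=1$, so the scheme has the form (\ref{lossless}) and (\ref{U}) is the true posterior. Using $\E\{XY\}=\sigma^2$, $\E Y^2=\sigma^2+1$ and (\ref{key}),
\begin{align*}
\Rb=I(B;Y)&=\E\log\frac{U(B|Y)}{P(B)}=\sigma^2-D(P\|\nu)-\E\log M(Y)\\
&\ge\sigma^2-\frac{v(\sigma^2+1)}2-\frac{\sigma^2}2+\frac12\log(1+S)-\eta\\
&=\frac12\log(1+S)-\frac{S-\sigma^2}{2(1+S)}-\eta .
\end{align*}
By Lemma \ref{est}, the gap is at most $\epsilon$ for some $J=O(\log(1/\epsilon))$. Since $m=2J^2$, part 2 follows.

\paragraph{Error exponent.}
Let $\rho$ attain $E_{\mathrm r}(R)$, let $\beta$ be given by (\ref{beta}), and choose
\[
v=\frac S\beta,\qquad s=\frac1{1+\rho},\qquad\lambda=\rho vs^2 .
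\]
Equation (\ref{beta}) can be rewritten as $\beta\big(\beta-\frac S{1+\rho}\big)=\beta-\frac{\rho S}{(1+\rho)^2}$. Together with (\ref{beta}) itself, this gives
\begin{equation}
\label{alg}
1-\lambda=\beta-\frac S{1+\rho}>0,\qquad \frac{S(1-\rho s)^2}{1-\lambda}=\beta-1 .
\end{equation}
For $Y\sim N(x,1)$, completing the square yields
\begin{equation}
\label{gint}
\log\E\,e^{\lambda Y^2/2-\rho sxY}=-\frac12\log(1-\lambda)+\frac{x^2}2\Big[\frac{(1-\rho s)^2}{1-\lambda}-1\Big].
\end{equation}
Substituting (\ref{U}) into (\ref{e0}), we get
\begin{align*}
E_0(\rho)&=-\rho D(P\|\nu)-\sum_bP(b)\log\E\big\{M(sY)^\rho e^{-\rho s\,x(b)Y}\,\big|\,B=b\big\}\\
&\stackrel{\rm(a)}{\ge}\frac12\log(1-\lambda)+\frac{\sigma^2}2\Big[1-\frac{(1-\rho s)^2}{1-\lambda}\Big]
-\rho\Big[\Big(\frac1v-\frac1S\Big)\frac{\sigma^2}2-\frac12\log\frac Sv+\eta\Big]\\
&\stackrel{\rm(b)}{=}\frac12\log\Big(\beta-\frac S{1+\rho}\Big)+\frac{\sigma^2}{2S}\big[S-(1+\rho)(\beta-1)\big]+\frac\rho2\log\beta-\rho\eta\\
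&\stackrel{\rm(c)}{\ge}E_{\mathrm G}(\rho)-O(e^{-c_2J}).
\end{align*}
Here (a) follows from (\ref{key}) and (\ref{gint}), (b) from (\ref{alg}) and $S/v=\beta$, and (c) from (\ref{eg}) and Lemma \ref{est}. Thus $E_0(\rho)-\rho R\ge E_{\mathrm r}(R)-\epsilon$ for some $J=O(\log(1/\epsilon))$. We may assume that $\epsilon<E_{\mathrm r}(R)$. Since $U\le1$ implies $E_0(\rho)\le\rho H(P)$, we then have $R<H(P)$, and Proposition \ref{coding} gives part 3.

\paragraph{One-to-one labeling.}
In (\ref{scheme}), replace the coefficients $\pm a$ of $x$ by nearby numbers $a_1,\ldots,a_m$. Keep $\nu$, and define $P$ and $U$ by the same formulas as before. Outside finitely many hyperplanes in $(a_1,\ldots,a_m)$, the map $x$ is one-to-one. The metric is still a bit metric with affine soft values, and in part 2 the scheme still has the form (\ref{lossless}). By dominated convergence, $\sigma^2$, $I(X;Y)$ and $E_0(\rho)$ are continuous in the coefficients. Since $\sigma^2<S$ strictly, a small enough perturbation preserves the energy constraint and costs at most a further $\epsilon$. This completes the proof. \qed

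\section{Proof of Theorem \ref{converse}}
\label{proof2}

For a gain $g\ge0$, let $Y_g=gX+Z$. Let $L(g)$ be the loss $L$ computed for $Y_g$, and put
\[
\Delta(g)=\frac d2\log(1+g^2S)-I(X;Y_g)\ge0 .
\]
We consider a sequence of schemes, with varying $m$, and suppress its index. All limits are taken along this sequence, and we pass to subsequences freely. We prove two claims.

\begin{proposition}
\label{rigid}
Let $g>0$, and suppose that $\Delta(g)+L(g)\to0$.
\begin{enumerate}
\item[(i)] It is impossible that all the schemes have a sign bit.
\item[(ii)] It is impossible that $L(g')\to0$ for some $g'\in[0,g)$.
\end{enumerate}
\end{proposition}

The theorem follows from the proposition. Since $C-\Rb=\Delta(1)+L(1)$, part 2 is (i) with $g=1$. Independent bits have $L(0)=0$, so part 1 is (ii) with $g=1$ and $g'=0$. In part 3, the gap to the ergodic capacity equals $\E\{\Delta(G)+L(G)\}$. If it tended to zero, then $\Delta(G)+L(G)\to0$ almost surely along a subsequence. As $G$ is not constant, the convergence would hold at two different gains, contradicting (ii).

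To prove the proposition, we first show that a nearly lossless scheme is nearly additive. We use Cram\'er's theorem \cite{Cramer}: if the sum of two independent random vectors is Gaussian, then each of them is Gaussian, possibly degenerate.

\paragraph{Step 1: the input is nearly Gaussian.}
The energy constraint gives
\[
D\big(P_{Y_g}\,\big\|\,N(0,(1+g^2S)I_d)\big)\le\Delta(g)\to0 .
\]
Hence $Y_g$ converges in distribution to this Gaussian law. Dividing characteristic functions by that of $Z$, we see that $X$ converges in distribution to $N(0,SI_d)$.

Let $f$ be the density of $Z$. For a gain $\gamma\ge0$, the density $p_\gamma(y)=\E f(y-\gamma X)$ of $Y_\gamma$ therefore has a positive limit at every $y$. Denote the posterior by
\[
Q_{\gamma,y}(b)=\frac{P(b)f(y-\gamma x(b))}{p_\gamma(y)},
\]
and let $\Pi_{\gamma,y}$ be the product of its marginals. Then $L(\gamma)=\int p_\gamma(y)D(Q_{\gamma,y}\|\Pi_{\gamma,y})\,dy$. If $L(\gamma)\to0$, then by Pinsker's inequality, along a subsequence,
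\begin{equation}
\label{tv}
\|Q_{\gamma,y}-\Pi_{\gamma,y}\|_1\to0\qquad\text{for almost every }y .
\end{equation}
Fix affinely independent points $y_0,\ldots,y_d$ at which (\ref{tv}) holds for $\gamma=g$. Write $Q=Q_{g,y_0}$ and $\Pi=\Pi_{g,y_0}$. Since $f$ is bounded and continuous, under $Q$ the vector $x(B)$ converges in distribution to $N(\mu,\tau I_d)$, for some $\mu$ and with $\tau=S/(1+g^2S)>0$. By (\ref{tv}), the same holds under $\Pi$.

\paragraph{Step 2: the map $x$ is nearly additive.}
Let $(\gamma,y)$ be any fixed pair for which (\ref{tv}) holds, and write $Q'=Q_{\gamma,y}$ and $\Pi'=\Pi_{\gamma,y}$. Then $Q'(b)=Q(b)e^{\ell(x(b))}$, where
\begin{equation}
\label{ell}
\ell(x)=\langle\gamma y-gy_0,x\rangle+\tfrac12(g^2-\gamma^2)|x|^2+\kappa
\end{equation}
and the constants $\kappa$ converge.

By (\ref{tv}), $\Pi(B)/Q(B)\to1$ in $Q$-probability, and $\Pi'(B)/Q'(B)\to1$ in $Q'$-probability. The second convergence also holds in $Q$-probability. Indeed, for every event $\mathcal A$ and every $t$,
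\[
Q(\mathcal A)\le Q\{\ell(x(B))<-t\}+e^tQ'(\mathcal A),
\]
and $\ell(x(B))$ is tight under $Q$. It follows that
\begin{equation}
\label{ratio}
\log\frac{\Pi'(B)}{\Pi(B)}-\ell(x(B))\to0
\end{equation}
in $Q$-probability, and hence in $\Pi$-probability. The products $\Pi$ and $\Pi'$ have the same support, because $Q$ and $Q'$ do. Thus $\log(\Pi'/\Pi)$ is additive on that support.

From now on, $B\sim\Pi$. Apply (\ref{ratio}) with $\gamma=g$ and $y=y_1,\ldots,y_d$. The quadratic term in (\ref{ell}) vanishes, and the vectors $g(y_j-y_0)$ form a basis of $\R^d$. Taking fixed linear combinations, we obtain additive functions $\xi(b)=\sum_i\xi_i(b_i)$, with values in $\R^d$, such that
\begin{equation}
\label{add1}
x(B)-\xi(B)\to0\quad\text{in probability.}
\end{equation}

\paragraph{Step 3: every single bit is negligible.}
Let $B'$ be an independent copy of $B$, and let $D_i=\xi_i(B_i)-\xi_i(B_i')$. The vectors $D_i$ are independent and symmetric, and $\sum_iD_i$ converges in distribution to $N(0,2\tau I_d)$.

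Split the indices into two sets, in any way that may depend on the scheme, and let $A$ and $A'$ be the two partial sums. Since $|A|\le\max\{|A+A'|,|A-A'|\}$, symmetry gives
\[
\Pr\{|A|>t\}\le2\Pr\{|A+A'|>t\}.
\]
So $A$ is tight, and likewise $A'$. By Cram\'er's theorem, every subsequential limit of $(A,A')$ is a pair of independent centered Gaussian vectors, with covariance matrices $\Sigma$ and $2\tau I_d-\Sigma$ for some $\Sigma$.

A single $D_i$ takes at most three values, and so does any limit of it. A Gaussian vector with at most three values is constant. Therefore,
\begin{equation}
\label{small}
D_i\to0\quad\text{in probability, for any choice of the index $i$ in each scheme.}
\end{equation}

\paragraph{Step 4: proof of (i).}
Suppose that bit $i$ gives the sign of a coordinate $x^{(1)}$ of $x$. Let $B^*$ be $B$ with $B_i$ replaced by $B_i'$, so that $B^*\sim\Pi$. By (\ref{add1}) and (\ref{small}), $x(B)-x(B^*)\to0$ in probability. On the event $\{B_i\ne B_i'\}$, however,
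\[
|x(B)-x(B^*)|\ge|x^{(1)}(B)| .
\]
The limit law of $x^{(1)}(B)$ has no atom at zero, so $\Pr\{B_i\ne B_i'\}\to0$. Thus $B_i$ is asymptotically constant. Along a subsequence, the limit law of $x^{(1)}(B)$ is then supported on a half-line, which is impossible for a Gaussian law of variance $\tau>0$.

\paragraph{Step 5: proof of (ii).}
Suppose that $L(g')\to0$. Then (\ref{ratio}) also holds with $\gamma=g'$ and a suitable $y$, and now the quadratic term in (\ref{ell}) does not vanish. In view of (\ref{add1}) and the tightness of $x(B)$, there are additive real functions $\alpha$ such that
\begin{equation}
\label{add2}
|\xi(B)|^2-\alpha(B)\to0\quad\text{in probability.}
\end{equation}
For $0\le k\le m$, let $A_k=\sum_{i\le k}D_i$ and $A_k'=\sum_{i>k}D_i$. Exchanging the last $m-k$ bits of $B$ and $B'$ produces two labels $B''$ and $B'''$, each distributed according to $\Pi$. They satisfy
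\begin{align*}
|\xi(B)|^2+|\xi(B')|^2-|\xi(B'')|^2-|\xi(B''')|^2&=2\langle A_k,A_k'\rangle,\\
\alpha(B)+\alpha(B')-\alpha(B'')-\alpha(B''')&=0 .
\end{align*}
By (\ref{add2}), $\langle A_k,A_k'\rangle\to0$ in probability, for any choice of $k$ in each scheme. For the Gaussian limits of Step 3, this means that $\operatorname{tr}[\Sigma(2\tau I_d-\Sigma)]=0$. Hence every eigenvalue of $\Sigma$ is $0$ or $2\tau$. Consequently, every subsequential limit of
\[
h_k=\E\,e^{-|A_k|^2}
\]
is either equal to $1$, in which case $A_k\to0$, or at most $\theta=(1+4\tau)^{-1/2}<1$.

Now $h_0=1$ and $h_m\to\theta^d$. For all late schemes, there is therefore a first index $k$ with $h_k<(1+\theta)/2$. Since $h_{k-1}\ge(1+\theta)/2>\theta$, we have $A_{k-1}\to0$. By (\ref{small}), $A_k=A_{k-1}+D_k\to0$ as well, so $h_k\to1$. This contradicts the choice of $k$, and completes the proof. \qed

\section{Conclusions}

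The rate loss of bit-metric decoding on the AWGN channel is not fundamental. With a suitably shaped subcode, a standard decoder of a binary linear code approaches both the capacity and the random coding exponent. The loss cannot be removed with independent bits, with a sign bit, or with a single scheme for several channel gains.

Three questions are left open.
\begin{enumerate}
\item What is the smallest label length for a gap of $\epsilon$? We have only the upper bound $O(\log^2(1/\epsilon))$.
\item How large are the gaps in Theorem \ref{converse}, and how do they behave at high SNR?
\item Can the subcodes used here be encoded efficiently, for instance by the methods of \cite{BSS19}?
\end{enumerate}

\section*{Appendix A}

Here we prove Proposition \ref{coding}. Let $b_0$ be a label of least energy in the support of $P$. Define a composition $P_n$ by $nP_n(b)=\lfloor nP(b)\rfloor$ for $b\ne b_0$, giving the remaining mass to $b_0$. Every word in its type class $\calT$ has energy at most $ndS$, and $\log|\calT|=nH(P)-o(n)$. Put
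\[
r=\big\lfloor\log_2\big(|\calT|e^{-nR}/2\big)\big\rfloor,
\]
which is positive for large $n$. Draw an $r\times nm$ binary parity-check matrix uniformly at random.

For $\bb\in\calT$, let $e(\bb)$ be the error probability when $\bb$ is sent and the decoder searches the coset of $\bb$. Any other word lies in that coset with probability $2^{-r}$. Since $U(\cdot|\by)$ sums to one, at most $1/U(\bb|\by)$ words have a metric at least as large as that of $\bb$. Averaging over the matrix,
\[
\E\,e(\bb)\le\E\min\Big\{1,\frac{2^{-r}}{U(\bb|\bY)}\Big\}
\le2^{-r\rho}\prod_b\Big(\E\big\{U(b|Y)^{-\rho}\,\big|\,B=b\big\}\Big)^{nP_n(b)}=:\bar e .
\]
We may assume that $E_0(\rho)$ is finite. As $2^{-r}\le4e^{nR}/|\calT|$, we get $\bar e\le\exp\{-n[E_0(\rho)-\rho R]+o(n)\}$.

By Markov's inequality, there is a matrix for which at least half of the words of $\calT$ satisfy $e(\bb)\le2\bar e$. One of its at most $2^r$ cosets contains at least $|\calT|2^{-r-1}\ge e^{nR}$ such words, and these are the transmitted words. \qed

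\section*{Appendix B}

Here we prove Lemma \ref{est}. Implied constants depend only on $S$ and $v$. Let $\omega_l=2\pi l/a$, so that $\omega_l^2=4\pi^2l^2J$. Poisson summation gives
\begin{align}
a\sum_{k\in\mathbb Z}\varphi_u(ak-t)&=\sum_{l\in\mathbb Z}e^{-u\omega_l^2/2}\cos(\omega_lt),\tag{B.1}\\
a\sum_{k\in\mathbb Z}(ak)^2\varphi_S(ak)&=\sum_{l\in\mathbb Z}(S-S^2\omega_l^2)\,e^{-S\omega_l^2/2}.\tag{B.2}
\end{align}
Dividing (B.2) by (B.1), taken at $u=S$ and $t=0$, shows that the untapered discrete Gaussian has second moment strictly below $S$. By (\ref{wk}), $w_k$ is nonincreasing in $|k|$. Multiplying a distribution by such a weight and renormalizing cannot increase its second moment. Hence $\sigma^2<S$.

Since $0\le w_k\le1$, equation (B.1) gives
\[
\sup_tF(v,t)\le1+O(e^{-2\pi^2vJ}).
\]
Next, (B.1) at $u=S$, $t=0$ equals $1+O(e^{-2\pi^2SJ})$, and (B.2) equals $S+O(Je^{-2\pi^2SJ})$. It remains to bound the effect of inserting $w_k$ into these two sums. For $|k|\le N/2$, equation (\ref{wk}) gives
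\[
1-w_k\le\sum_{j=1}^{|k|}q^{N-j+1}\le Nq^{N/2}=J^2e^{-J/(2v)}.
\]
The terms with $|k|>N/2$ have $|ak|>J^{3/2}/2$, and contribute $O(e^{-J})$ to either sum. Therefore, for any $0<c_2<\min\{1,\,2\pi^2v,\,1/(2v)\}$,
\[
F(S,0)=1+O(e^{-c_2J}),\qquad \sigma^2F(S,0)=S+O(e^{-c_2J}).
\]
Both bounds of the lemma follow. \qed

\end{document}
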